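\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Critical curve in high dimensions]{The critical curve for a system of wave
equations with mixed nonlinearities in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of $\square u=|v|^q$, $\square v=|\pa_tu|^p$ in $n\ge4$
space dimensions. For radial data we prove that the critical curve is
\[
\max\Big\{\frac{q+1+1/p}{pq-1},\ \frac{p+1+1/(pq)}{pq-1}\Big\}=\frac{n-1}2,
\]
and we find the exact order of the life span on and below it. One of its two arcs
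belongs to the curve of Hidano and Yokoyama. The other lies outside the previously
known blow-up regions. For $n=4,5$ we remove the symmetry assumption along the
whole first arc. For large $n$ we show that it cannot be removed for data of a
given finite smoothness.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\square u=|v|^q,\quad \square v=|\pa_tu|^p,\qquad t>0,\ x\in\R^n,
\end{equation}
where $p,q>1$ and $\square=\pa_t^2-\Delta$, with real data
\begin{equation}\label{data}
(u,\pa_tu,v,\pa_tv)|_{t=0}=\ep(f,g,\tilde f,\tilde g)
\end{equation}
supported in the unit ball. Hidano and Yokoyama \cite{HY} asked which curve in the
$p$-$q$ plane separates global existence from blow-up for small $\ep$, and how long
solutions live below it. We consider this question for $n\ge4$.

Two scalar equations stand behind \eqref{sys}. For $\square u=|u|^q$ the threshold
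is the Strauss exponent; see \cite{J}, \cite{S}, \cite{LS}, \cite{GLS}, \cite{Ta},
\cite{YZ}. For $\square v=|\pa_tv|^p$, blow-up occurs up to
\[
p_0(n)=\frac{n+1}{n-1}
\]
by \cite{Z}. Global existence above $p_0(n)$ was proved for $n=2,3$ in \cite{HT},
\cite{Tz}, and for radial data in higher dimensions in \cite{HWY}. For the system
with nonlinearities $|v|^q$, $|u|^p$ we refer to \cite{DGM}, \cite{AKT}. For the one
with $|\pa_tv|^q$, $|\pa_tu|^p$, Dai, Liu and Wang \cite{DLW} recently obtained sharp
radial existence results for $n\ge3$.

To describe what is known about \eqref{sys}, we set $m=(n-1)/2$ and
\[
\gamma_1=\frac{q+1+1/p}{pq-1}-m,\qquad
\gamma_2=\frac{p+1+1/(pq)}{pq-1}-m,\qquad \gamma=\max\{\gamma_1,\gamma_2\}.
\]
The curve of \cite{HY}, namely $(mp-1)(pq-1)=p+2$, is $\gamma_1=0$. That paper proves
blow-up below it, and radial global existence above it for $n=3$, $2<p<3$, $q>2$.
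Ikeda, Sobajima and Wakasa \cite{ISW}, and Palmieri and Takamura \cite{PT}, proved
blow-up on this curve, and also for $(2+1/q)/(pq-1)\ge m$. Dai, Fang and Wang
\cite{DFW} proved blow-up for $(p+1)/(pq-1)>m$, $q<p_0(n)$. The last two regions lie
inside $\{\gamma_2>0\}$. For $n=3$, $2<p<3$, $q<2$, it was shown in \cite{DFW} that
radial solutions are global if $\gamma_2<0$, and it was conjectured there that
$\gamma_2=0$ is critical. For $n\ge4$ we know of no global existence result near any
of these curves.

Let $K$ be the union of the supports of the data. We call $(u,v)$ a \emph{weak
solution} on $[0,T)$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $u,\pa_tu\in L^p_\loc([0,T)\times\R^n)$ and
$v\in L^q_\loc([0,T)\times\R^n)$, and these functions vanish where
$\operatorname{dist}(x,K)>t$.
\item[(ii)] For all $\psi\in C_0^\infty([0,T)\times\R^n)$,
\[
\iint u\,\square\psi=\iint|v|^q\psi+\ep\int(g\psi-f\pa_t\psi)|_{t=0},
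\]
and the corresponding identity holds for $v$.
\end{enumerate}
The life span $T_\ep$ is the supremum of those $T$ for which a weak solution exists.
We compare it with
\[
\cT(c,\ep)=\begin{cases}c\,\ep^{-1/\gamma}&(\gamma>0),\\
\exp(c\,\ep^{-\kappa})&(\gamma=0),\\ \infty&(\gamma<0),\end{cases}
\qquad
\kappa=\begin{cases}p(pq-1)&(q>p_0(n)),\\
\dfrac{pq(pq-1)}{p^2q+1}&(q=p_0(n)),\\ pq(pq-1)&(q<p_0(n)).\end{cases}
\]

\begin{theorem}\label{T1}
Let $n\ge4$ and $\gamma\ge0$. Suppose that the data are of class $C^1$, with
$\int g>0$ and $\int\tilde g>0$. Then there is $C>0$ such that
$T_\ep\le\cT(C,\ep)$ for all small $\ep$.
\end{theorem}

Put $\alpha=m(p-1)$ and $\beta=m(q-1)$, so that $\beta=1$ means $q=p_0(n)$. Then
\begin{equation}\label{id}
\gamma_1=q\gamma_2+\beta-1,\qquad \gamma_2+\frac1{pq}=p\gamma_1+\alpha-1.
\end{equation}
Hence the curve $\gamma=0$ consists of a \emph{first arc}
$\{\gamma_1=0,\ q\ge p_0(n)\}$ and a \emph{second arc}
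$\{\gamma_2=0,\ q\le p_0(n)\}$. The reason for the second arc is that, when
$\beta<1$, the source $|v|^q$ slows the decay of $\pa_tu$ along the light cone from
$t^{-m}$ to $t^{1-mq}$. Theorem \ref{T1} is contained in essence in \cite{HY},
\cite{ISW}, \cite{PT} for $q>p_0(n)$. The second arc, and the bound at the corner,
are new.

If $\gamma\ge0$, then $(m-1)(pq-1)$ is at most $q+2+1/p-pq$ or $p+2+1/(pq)-pq$, and
both numbers are less than $3$. So the open region
\begin{equation}\label{reg}
pq<\frac{n+3}{n-3}
\end{equation}
contains the curve $\gamma=0$ and everything below it.

\begin{theorem}\label{T2}
Let $n\ge4$ and assume \eqref{reg}. Suppose that the data are radial and of class
$C^3$. Then there is $c>0$ such that, for all small $\ep$, the problem
\eqref{sys}--\eqref{data} has a radial weak solution on $[0,\cT(c,\ep))$. In
particular, it has a global solution if $\gamma<0$.
\end{theorem}

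Thus $\gamma=0$ is the critical curve for radial data in every dimension $n\ge4$, and
the bound of Theorem \ref{T1} is sharp for all $(p,q)$. We next drop the symmetry.

\begin{theorem}\label{T3}
Let $n=4$ or $5$ and $q\ge p_0(n)$. If $n=5$, assume also $p<2$. For any smooth data
there is $c>0$ such that, for all small $\ep$, the problem
\eqref{sys}--\eqref{data} has a weak solution on $[0,\cT(c,\ep))$ with
$v\in L^\infty_\loc$ and $\pa_tu\in L^{np}_\loc$. It is unique in this class.
\end{theorem}

The first arc lies in $\{p<2\}$, since $\gamma_1$ decreases in each variable and is
negative at $(2,p_0(n))$. So Theorem \ref{T3} covers the whole part of the curve of
\cite{HY} that is critical. For example, if $n=4$ and $q\ge5/3$, then all smooth data
give global solutions for small $\ep$ if and only if $(3p/2-1)(pq-1)>p+2$.

In high dimensions, Theorem \ref{T2} is false without symmetry.

\begin{theorem}\label{T4}
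Let $k\ge1$ be an integer with $k(pq-1)<1$. There is $g\in C_0^k(\R^n)$ such that the
data $(0,g,0,0)$ give $T_\ep<\infty$ for every $\ep>0$. If $n\ge6k+3$, this applies
to every $(p,q)$ satisfying \eqref{reg}.
\end{theorem}

We do not claim uniqueness in Theorem \ref{T2}. We also leave open the problem for
general $C_0^\infty$ data on the second arc, and in dimensions $n\ge6$.

The existence proofs must work with a fundamental solution that is not positive and
with nonlinearities that can barely be differentiated once. In the radial case we
propagate regularity only for incoming waves, since only these focus at the origin.
In the general case we use the derivative gained by $v$ to make up for the derivatives
lost in $|\pa_tu|^p$. This gain costs a power of $t/(t-|x|)$, which the iteration can
absorb for $n=4,5$.

Sections 2, 3, 4 and 5 contain the proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3}
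and \ref{T4}. Throughout, $w=\pa_tu$, and implicit constants do not depend on $\ep$.

\section{Proof of Theorem \ref{T1}}

We reduce the system to one integral inequality, to which the next lemma applies.

\begin{lemma}\label{L21}
Let $\varrho>1$, $\lambda\ge0$ and $\tau_0,d,c,M>0$. Suppose that $0\le Y\le M$ on
$[\tau_0,L]$ and
\[
Y(\tau)\ge c\,\delta\,\tau^\lambda
+c\int_{\tau_0}^{\tau-d}(\tau-s)^\lambda Y(s)^\varrho\,ds\qquad(L/2\le\tau\le L).
\]
Then $L\le C\max\{1,\delta^{-(\varrho-1)/(\lambda\varrho+1)}\}$, with $C$ independent
of $\delta>0$.
\end{lemma}

\subsection{Proof of Lemma \ref{L21}}
We use the slicing method of \cite{AKT}. Taking logarithms shows that, for given
$c_1>0$ and $B\ge1$, there is $C_1$ such that
\begin{equation}\label{seq}
x_{j+1}\ge c_1B^{-j}x_j^\varrho\ \ (j<J),\quad x_0\ge C_1
\quad\Longrightarrow\quad x_J\ge\exp(\varrho^J).
\end{equation}
We may assume that $L$ is large. Set $s_j=L(1-2^{-j-1})$ and
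$x_j=L^{(\lambda+1)/(\varrho-1)}\inf_{[s_j,L]}Y$. As long as $s_{j+1}-s_j\ge2d$, we
integrate over the first half of $[s_j,s_{j+1}]$ and get
$x_{j+1}\gs2^{-j(\lambda+1)}x_j^\varrho$. This is allowed up to $J=\log_2L-O(1)$.

If $x_0\ge C_1$, then $\exp(\varrho^J)\le ML^{(\lambda+1)/(\varrho-1)}$, so $L$ is
bounded. Otherwise $\delta L^{\lambda+(\lambda+1)/(\varrho-1)}\ls x_0<C_1$. \qed

\subsection{Proof of Theorem \ref{T1}}
We shift time so that the data are given at $t=2$. Let $(u,v)$ be a weak solution on
$[2,T)$, with $T$ large. It vanishes for $|x|>t-1$.

\emph{Lower bounds.} Following Yordanov and Zhang \cite{YZ}, we use the Radon
transform. Let $\bar h(t,z)$ be the mean of $h(t,\cdot)$ over the sphere $|x|=t-z$.
Let $[h](t,z)$ be the mean over $\omega\in S^{n-1}$ of the integral of $h(t,\cdot)$
over the plane $x\cdot\omega=t-z$. Then $[h]$ is a constant times
$\int_{t-z}^\infty\bar h(t,t-r)(r^2-(t-z)^2)^{m-1}r\,dr$. Hence, if $h\ge0$ vanishes
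for $|x|>t-1$,
\begin{equation}\label{radon}
[h](t,z)\approx t^m\int_1^z(z-z')^{m-1}\bar h(t,z')\,dz'\qquad(1\le z\le t/2).
\end{equation}
The Radon transforms of $u$ and $v$ solve one-dimensional wave equations with
non-negative sources. By d'Alembert's formula, almost everywhere,
\begin{align}
[w](t,z)&\ge\ep h_0(z)+\frac12\int_{2z}^t[|v|^q](s,z)\,ds&&(t\ge2z\ge2),\label{dw}\\
[v](t,z)&\ge\frac\ep2\int\tilde g
+\frac12\int_{2z}^{3z}\!\int_1^z[|w|^p](s,z')\,dz'ds&&(t\ge4z\ge12).\label{dv}
\end{align}
Here $h_0$ is supported in $[1,3]$ and $\int h_0=\frac12\int g$. Define
\begin{gather*}
P(t,Z)=t^{mp}\int_1^Z\overline{|w|^p}(t,z)\,dz,\qquad
H(z)=\frac1z\int_{2z}^{3z}P(s,z/2)\,ds,\\
V(z)=\ep z^{-m}+z^{1-\alpha}H(z).
\end{gather*}
By \eqref{radon} and \eqref{dv}, $[v](t,z)\gs z^mV(z)$ for $t\ge4z\ge12$. H\"older's
inequality and \eqref{radon} give $[|v|^q]\gs(tz)^{-\beta}|[v]|^q$. So \eqref{dw}
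implies
\[
z^{-m}[w](t,z)\gs V(z)^q\int_{4z}^ts^{-\beta}ds\qquad(t\ge4z\ge12).
\]
It also implies $\int_1^3[w](t,z)\,dz\gs\ep$ for $t\ge6$. On the other hand,
\eqref{radon} gives $z^{-m}|[w]|\ls t^mz^{-1}\int_1^z\overline{|w|}\,dz'$. By Hardy's
inequality,
\[
P(t,Z)\gs\int_1^Z\big(z^{-m}|[w](t,z)|\big)^p\,dz\qquad(Z\le t/2).
\]
Combining these estimates, we obtain for $16\le z<T/3$
\begin{equation}\label{low}
H(z)\gs\ep^p+\int_3^{z/4}V(z')^{pq}\Big(\int_{4z'}^{2z}s^{-\beta}ds\Big)^pdz'.
\end{equation}
Since $V\gs\ep$ on $[3,4]$, it follows in particular that
\begin{equation}\label{low0}
H(z)\gs\ep^p+\ep^{pq}\Big(\int_{16}^{2z}s^{-\beta}ds\Big)^p.
\end{equation}

\emph{An upper bound.} We apply the test function method of \cite{MP}. Let $R=6z<T$.
Take $\zeta(t)\ge0$ equal to $1$ for $t\le R/2$ and to $0$ for $t\ge R$, with
$|\zeta'|\ls R^{-1}\zeta^{1/p}$ and $|\zeta''|\ls R^{-2}\zeta^{1/q}$. Write
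$\iint|w|^p\zeta=R^{n+1}I_1^p$ and $\iint|v|^q\zeta=R^{n+1}I_2^q$. The signs of
$\int g$ and $\int\tilde g$ give
\[
\iint|w|^p\zeta\le\iint v\zeta'',\qquad \iint|v|^q\zeta\le-\iint w\zeta'.
\]
By H\"older's inequality, $I_1^p\ls R^{-2}I_2$ and $I_2^q\ls R^{-1}I_1$. Thus
$I_1\ls R^{-(2q+1)/(pq-1)}=R^{-\gamma_1-m-1/p}$, and
\begin{equation}\label{up}
H(z)\ls z^{mp-n}\iint|w|^p\zeta\ls z^{-p\gamma_1}\qquad(16\le z<T/6).
\end{equation}

\emph{The case $\gamma>0$.} Take $z=T/7$. By \eqref{low0} and \eqref{up},
$\ep\ls T^{-\gamma_1}$, which is the claim if $\gamma=\gamma_1$. If
$\gamma=\gamma_2>\gamma_1$, then $\beta<1$ by \eqref{id}. We then also have
$\ep^qT^{1-\beta}\ls T^{-\gamma_1}$, that is, $\ep\ls T^{-\gamma_2}$.

\emph{The case $\gamma=0$.} The function $Y=z^{p\gamma_1}H$ is bounded by \eqref{up},
and $V^{pq}\ge z^{-1-pq\gamma_2}Y^{pq}$ by \eqref{id}. The inner integral in
\eqref{low} is at least a constant times $z'^{\,1-\beta}$, $\log(z/z')$ or
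$z^{1-\beta}$, according as $\beta>1$, $\beta=1$ or $\beta<1$. Using \eqref{id} again,
we find
\[
Y(z)\gs\delta(\log z)^\lambda
+\int_{16}^{z/4}\Big(\log\frac z{z'}\Big)^\lambda Y(z')^{pq}\,\frac{dz'}{z'},
\]
where $(\delta,\lambda)=(\ep^p,0)$, $(\ep^{pq},p)$, $(\ep^{pq},0)$ in the three cases.
Lemma \ref{L21}, with $\tau=\log z$ and $\varrho=pq$, gives
$\log T\ls\ep^{-\kappa}$. \qed

\section{Proof of Theorem \ref{T2}}

In this section and the next, the data are given at $t=4$. We write
\[
r=|x|,\quad y=t+r,\quad z=t-r,\quad\rho^2=yz,\quad
\pa_y=\tfrac12(\pa_t+\pa_r),\quad\pa_z=\tfrac12(\pa_t-\pa_r).
\]
The unknown functions are supported in
$\mathcal C=\{t\ge3,\ \operatorname{dist}(x,K)\le|t-4|\}$, where $z\ge1$. Let
$u^0,v^0$ be the free waves with the data \eqref{data}. Let $LF$ be the solution of
$\square\phi=F$ in $t>4$ with zero data. These functions are extended to $t<4$ in a
way specified in each application.

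Take $\varphi\in C_0^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}s)=1$ for
$s>0$, and $\tilde\varphi\in C_0^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$. For
dyadic numbers $1\le U\le2T$ we set
\[
\chi_{T,U}=\varphi(t/T)\,\varphi(\rho^2/(tU)),\qquad
\tilde\chi_{T,U}=\tilde\varphi(t/T)\,\tilde\varphi(\rho^2/(tU)).
\]
The $\chi_{T,U}$ sum to $1$ on $\mathcal C$. Since $z\le\rho^2/t\le2z$, we have
$t\approx T$ and $z\approx U$ on $D_{T,U}=\operatorname{supp}\tilde\chi_{T,U}$. By
finite propagation speed, a source in $D_{T',U'}$ affects $D_{T,U}$ only if $T'\ls T$
and $U'\ls U$.

Both existence theorems follow from the next proposition.

\begin{proposition}\label{P31}
Suppose that seminorms $\|\cdot\|_{W(T,U)}$ and $\|\cdot\|_{V(T,U)}$ are given, either
on radial functions or on all functions. Suppose that they are lower semicontinuous
on $L^1_\loc$, that they dominate local $L^p$ and $L^q$ norms respectively, and that
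the following hold.
\begin{enumerate}
\item[(A)] $\|\pa_tu^0\|_{W(T,U)}\ls\ep T^{-m}U^{-1}$ and
$\|v^0\|_{V(T,U)}\ls\ep T^{-m}U^{-m}$.
\item[(B)] With $\Theta(Y)=\min\{Y^m,Y^\theta\}$ for some $0\le\theta<1/(pq)$,
\begin{align*}
\|\pa_tL(\chi_{T',U'}|v|^q)\|_{W(T,U)}
&\ls T^{-m}U^{-1}\,T'^{\,m+1}U'\,\|v\|_{V(T',U')}^q,\\
\|L(\chi_{T',U'}|w|^p)\|_{V(T,U)}
&\ls T^{-m}\Theta(T'/U)\,T'^{\,m+1}U'\,\|w\|_{W(T',U')}^p.
\end{align*}
\item[(C)] On sets where each seminorm is bounded, the two maps in {\rm(B)} are
continuous in $L^1_\loc$, and the second is compact.
\end{enumerate}
Then, for small $c$ and $\ep$, there is a weak solution up to time $\cT(c,\ep)$, and
all seminorms of $\pa_tu$ and $v$ are finite.
\end{proposition}

We verify (B) by means of two lemmas. In both, $\phi$ is the retarded solution of
$\square\phi=F$. The letter $\Gamma$ stands for any of Klainerman's fields \cite{Kl},
namely $S=t\pa_t+r\pa_r$, $L_j=t\pa_j+x_j\pa_t$ and $\Omega_{ij}=x_i\pa_j-x_j\pa_i$.

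\begin{lemma}\label{L32}
Let $F\in L^1$ be supported in $D_{T',U'}$, and let $U\ge C_0T'$ with $C_0$ a large
constant. Then, for each multi-index $I$,
\[
|\Gamma^I\phi|+U|\Gamma^I\pa_t\phi|\ls(TU)^{-m}\|F\|_{L^1}\quad\text{on }D_{T,U}.
\]
\end{lemma}

\begin{lemma}\label{L33}
Let $0<\delta\le2$ and $D=\{1/3<t<3,\ \delta/5<z<3\delta\}$. Let $F\in C_0^\infty(D)$
be radial and vanish near $r=0$. Put $G=r^mF$, $\psi=r^m\phi$ and
$\hat r=\min\{r,1\}$. Suppose that
\[
|G|\le r^{\sigma-2},\qquad|G_y|\le r^{\sigma-3}+h(t)r^{\sigma-2},
\]
where $h\ge0$, $\int h\le1$, and $h=0$ if $\delta<1/100$.
\begin{enumerate}
\item[(i)] If $1<\sigma<2$, then
$|\psi_t|+r|\psi_{ty}|\ls(\delta+\mathbf 1_E)\,\hat r^{\,\sigma-1}$, where
$E=\{\delta/5<z<3\delta,\ r>1/4\}$.
\item[(ii)] If $0<\sigma<\min\{2,m\}$ and $\sigma\ne1$, then
$|\psi|+r|\psi_y|\ls\delta\,\hat r^{\,\sigma}$.
\end{enumerate}
\end{lemma}

\emph{Proof of Theorem \ref{T2}.} We first choose $a$ and $b\ne m-1$ with
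\begin{equation}\label{ab}
m-1<a<m,\qquad b_0<b<m,\qquad bq<a+1,\qquad ap<b+2,
\end{equation}
where $b_0=\max\{m-2,0\}$. Eliminating $b$, we see that this is possible if
\[
\max\{m-1,\ b_0q-1\}<\min\Big\{m,\ \frac{m+2}p,\ \frac{2q+1}{pq-1}\Big\}.
\]
Condition \eqref{reg} reads $(m-1)(pq-1)<3$, and it implies $b_0pq<m+1$. These two
inequalities give all the required comparisons. For the last one, note that
$(2q+1)/(pq-1)+1=q(p+2)/(pq-1)>(m-1)q$.

We extend all functions by zero to $t<4$. For radial $h$ we define
\[
\|h\|_{e;T,U}=\operatorname*{ess\,sup}_{D_{T,U}\cap\{t>4\}}(r/t)^e\big(|h|+r|\pa_yh|\big).
\]
We take $e=a$ for $W(T,U)$ and $e=b$ for $V(T,U)$. No derivative in $z$ is controlled.
Since $r|\pa_y\chi_{T,U}|\ls1$, the chain rule and \eqref{ab} give
\[
\|\chi_{T,U}|v|^q\|_{a+1;T,U}\ls\|v\|_{V(T,U)}^q,\qquad
\|\chi_{T,U}|w|^p\|_{b+2;T,U}\ls\|w\|_{W(T,U)}^p.
\]

Let $F$ be supported in $\operatorname{supp}\chi_{T',U'}$, with norm $1$ for the
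exponent $a+1$ or $b+2$. Both exponents are less than $n$, so
$\|F\|_{L^1}\ls T'^{\,2m+1}U'$. Also $r\pa_y$ is a bounded combination of $S$ and the
$L_j$. Hence Lemma \ref{L32} gives (B) when $U\ge C_0T'$.

When $U<C_0T'$, we divide $(t,x)$ by $T'$ and apply Lemma \ref{L33} with
$\delta=U'/T'$. We take $\sigma=m+1-a$ in (i) and $\sigma=m-b$ in (ii). The lemma
extends to our $F$ by cutting off near $r=0$ and near the initial time, and then
mollifying. The term $h(t)$ accounts for the cutoff in time, which is needed only if
$T'\le4$, and then $\delta\ge1/4$. On the rescaled $D_{T,U}$ we have $z\ls1\ls t$.
Therefore $\hat r\approx r/t$ and $\delta+\mathbf 1_E\ls\delta/z\approx U'/U$ there.
Scaling back, we obtain (B) with $\theta=0$.

For (A), let $\zeta(t)$ be smooth, equal to $1$ near $t=4$ and to $0$ for $t\ge5$. Put
$u^1=\ep\zeta(t)(f+(t-4)g)$. Then $u^0=u^1-L(\square u^1)$, and $\square u^1$ is
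$O(\ep)$ in $C^1$. So the linear estimates just proved give (A) for $u^0$. The same
argument applies to $v^0$.

For (C), we split each source smoothly at $r\approx r_0$. The inner part has norm
$O(r_0^\eta)$ if $a,b$ are replaced by $a+\eta,b+\eta$ with small $\eta>0$. It thus
contributes $O(r_0^\eta)$ in $L^1_\loc$. The outer part is bounded, so convergence in
measure implies convergence in $L^2$. The energy inequality and Rellich's theorem now
give (C), and Proposition \ref{P31} applies. \qed

\subsection{Proof of Proposition \ref{P31}}
Let $T_*$ be the largest dyadic number not exceeding $\cT(c,\ep)$, with $T_*=\infty$
if $\gamma<0$. Put $\chi_*=\sum_{T\le T_*}\sum_U\chi_{T,U}$. Given $w$, we define
\[
v=v^0+L(\chi_*|w|^p),\qquad\tilde w=\pa_tu^0+\pa_tL(\chi_*|v|^q).
\]
A fixed point of $w\mapsto\tilde w$ yields a weak solution for $t<T_*$. This suffices,
after decreasing $c$.

If $\beta>1$, we fix $0<\eta<\beta-1$ so small that $\lambda:=(1/p-\eta)/q>\theta$,
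and we put $\nu=p$. If $\beta\le1$, we put $\eta=0$, $\lambda=1/(pq)$ and $\nu=1$.
The exponents $e_1=1-\beta+\eta$ and $e_2=1-\alpha+\lambda$ satisfy
\begin{equation}\label{ee}
e_1+qe_2=(pq-1)\gamma_1,\qquad e_2+pe_1=(pq-1)\gamma_2\quad\text{if }\beta\le1.
\end{equation}
In the spirit of \cite{LS}, we measure the unknowns by Lebesgue norms across the
light cone:
\[
A(T)=\big\|U^{1/p}T^m\|w\|_{W(T,U)}\big\|_{\ell^p_U},\qquad
B(T)=\big\|U^\lambda T^m\|v\|_{V(T,U)}\big\|_{\ell^{pq}_U}.
\]
We define $\tilde A$ in the same way from $\tilde w$. Below, $T'$ ranges over the
dyadic numbers with $1\le T'\ls T$ and $T'\le T_*$.

By (A) and (B),
\[
U^\lambda T^m\|v\|_{V(T,U)}\ls\ep U^{\lambda-m}
+\sum_{T'}(T'/U)^{-\lambda}\Theta(T'/U)\,T'^{\,e_2}A(T')^p.
\]
Since $\theta<\lambda<m$, Young's inequality gives
\begin{equation}\label{B}
B(T)\ls\ep+\big\|T'^{\,e_2}A(T')^p\big\|_{\ell^{pq}_{T'}}.
\end{equation}
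Similarly, $U^{1/p}T^m\|\tilde w\|_{W(T,U)}$ is at most a constant times
\[
\ep U^{1/p-1}+\sum_{U'\ls U}\Big(\frac{U'}U\Big)^{1-1/p}
\sum_{T'\ge U'/2}\Big(\frac{U'}{T'}\Big)^\eta T'^{\,e_1}
\big(U'^{\,\lambda}T'^{\,m}\|v\|_{V(T',U')}\big)^q.
\]
We apply Young's inequality in $U'$. In $T'$ we apply H\"older's inequality if
$\eta>0$, and Minkowski's inequality if $\eta=0$. The result is
\begin{equation}\label{A}
\tilde A(T)\ls\ep+\big\|T'^{\,e_1}B(T')^q\big\|_{\ell^\nu_{T'}}.
\end{equation}

Write $S_e^\nu(T)$ for the $\ell^\nu$ norm of $T'^{\,e}$ over $1\le T'\le T$. It is
comparable to $T^e$, $(\log2T)^{1/\nu}$ or $1$, according as $e>0$, $e=0$ or $e<0$.
Set
\[
N(T)=\ep\quad(\beta>1),\qquad N(T)=\ep+\ep^qS^1_{e_1}(T)\quad(\beta\le1).
\]
We claim that $A\le MN$ implies $\tilde A\le(C+o(1))N$. Here $C$ is independent of
$M$, and $o(1)\to0$ as $c,\ep\to0$ for fixed $M$.

\emph{The case $\beta>1$.} Now $e_1<0$. By \eqref{B},
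\begin{equation}\label{B1}
B(T)\le C\ep+C_M\ep^pS^{pq}_{e_2}(T).
\end{equation}
If $e_2\le0$, the claim follows at once from \eqref{A}. If $e_2>0$, then \eqref{A} and
\eqref{ee} give
\[
\tilde A\le C\ep+C_M\ep^{pq}S^p_{(pq-1)\gamma_1}(T_*).
\]
The last term is $o(\ep)$ by the choice of $T_*$.

\emph{The case $\beta\le1$.} By \eqref{B},
\[
B(T)\le C\ep+C_M\ep^pS^{pq}_{e_2}(T)+C_M\ep^{pq}R,\qquad
R=\big\|T'^{\,e_2}S^1_{e_1}(T')^p\big\|_{\ell^{pq}(T'\le T_*)}.
\]
The first term contributes at most $CN$ to \eqref{A}. If $\beta<1$, then
$R\approx S^{pq}_{(pq-1)\gamma_2}(T_*)$. If $\beta=1$, then $\gamma_1=q\gamma_2$, and
$R$ is at most a constant times $1$, $(\log T_*)^{p+1/(pq)}$ or
$T_*^{(pq-1)\gamma_1}$, according as $\gamma<0$, $\gamma=0$ or $\gamma>0$. In every
case $\ep^{pq}R=o(\ep)$, so the third term contributes $o(N)$.

It remains to treat the second term. If $e_2<0$, it is $o(\ep)$. If $e_2>0$, then
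$\gamma_1>0$, and it contributes $C_M\ep^{pq}T_*^{(pq-1)\gamma_1}=o(\ep)$ to
\eqref{A}. If $e_2=0$, it is at most $C_M\ep^p(\log T_*)^{1/(pq)}$. This is $o(\ep)$
when $\beta<1$, because then $\gamma_2>0$ and $\log T_*\ls\log(1/\ep)$. When $\beta=1$
and $e_2=0$, we have $\gamma_1=\gamma_2=0$, so $p-q=(q-1)/(pq)>0$. Hence
\[
\frac\kappa{pq}=\frac{pq-1}{p^2q+1}<\frac{p^2-1}{p+1}=p-1,
\]
and the term is again $o(\ep)$. This proves the claim.

Take $M=2C$. The functions $w$ supported in $\mathcal C$ with $A\le MN$ form a
nonempty closed convex subset of $L^1_\loc$, which is mapped into itself. Only
finitely many pairs $(T',U')$ affect a given compact set. So by (C) the map is
continuous and has precompact image. The Schauder--Tychonoff theorem provides a fixed
point. \qed

\subsection{Proof of Lemma \ref{L32}}
Inside the forward cone, the fundamental solution is a constant multiple of
$(t^2-|x|^2)^{-m}$. Let $(t,x)\in D_{T,U}$ and $(t',x')\in D_{T',U'}$, and put
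$Q=(t-t')^2-|x-x'|^2$. Then $Q\approx TU$. Moreover, $Q-\rho^2$ is an affine function
of $(t,x)$, whose linear part has coefficients $O(T')$ and whose constant term is
$O(T'^2)$. Hence $|\Gamma^IQ|\ls TU$ and $|\Gamma^I\pa_tQ|\ls T$. The lemma follows by
differentiating under the integral. \qed

\subsection{Proof of Lemma \ref{L33}}
The function $\psi$ satisfies
\begin{equation}\label{rad}
4\psi_{yz}+m(m-1)r^{-2}\psi=G.
\end{equation}
We use the classical representation (see \cite[\S13.46]{W}, \cite{CT})
\begin{equation}\label{rep}
\psi=\frac14\iint_{y'<y,\ z'<z}R(\mu)\,G(y',z')\,dy'dz',\qquad
1+\mu=\frac{(y'-z)(y-z')}{2rr'}.
\end{equation}
Here $R(\mu)$ is the Legendre function $P_{m-1}(\mu)$ for $-1<\mu\le1$, and a constant
multiple of $Q_{m-1}(-\mu)$ for $\mu<-1$. Thus $R(1)=1$, and
\[
|R(\mu)|+|(1+\mu)R'(\mu)|\ls\Phi(|1+\mu|),\qquad\Phi(s)=\min\{s^{-1/2},s^{-m}\}.
\]
Note that $\Phi$ is decreasing, and that it is integrable because $m>1$. Since
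$y-z'\ge2\max\{r,r'\}$, we have
\[
\Phi(|1+\mu|)\le\mathcal K:=\Phi\big(|y'-z|/\min\{r,r'\}\big).
\]

We call $\delta$ small if $\delta<1/100$. In that case $r>1/4$ on $D$, so $D\subset E$.
For $0<\lambda<1$ we claim that
\begin{gather}
\iint_D\mathcal K\,r'^{\,\lambda-2}\,dy'dz'\ls\delta\,\hat r^{\,\lambda},\label{k1}\\
\int_{-\infty}^z\big(\mathbf 1_D\,r'^{\,\lambda-2}
+\delta\,r'^{-2}\min\{r',1\}^\lambda\big)\Big|_{y'=y}dz'
\ls\delta\,\hat r^{\,\lambda}/r.\label{k2}
\end{gather}
If $\delta$ is small, then $r'\approx1$ on $D$, and \eqref{k1} follows by integrating
first in $y'$. Otherwise we integrate first in $t'$ for fixed $r'$, and get
$\int_0^3\min\{r,r'\}\,r'^{\,\lambda-2}dr'\ls\hat r^{\,\lambda}$. The estimate
\eqref{k2} is immediate, since $r'\ge r$ and $dz'=-2\,dr'$ on the ray $y'=y$.

\emph{Proof of {\rm(ii)} for $\sigma<1$.} The bound for $\psi$ follows from
\eqref{rep} and \eqref{k1}. The bound for $\psi_y$ follows by integrating \eqref{rad}
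in $z$ and using \eqref{k2}.

\emph{Proof of {\rm(i)}.} We apply \eqref{rep} to $G_t=G_y+G_z$ and integrate by parts
in $z'$:
\[
4\psi_t=\int_z^yG(y',z)\,dy'
+\iint\big(R(\mu)G_y-R'(\mu)\,\pa_{z'}\mu\;G\big)\,dy'dz'.
\]
The first integral is $O(\hat r^{\,\sigma-1})$, and for small $\delta$ it vanishes
outside $E$. Next,
\[
\pa_{z'}\log|1+\mu|=\frac1{2r'}-\frac1{y-z'}\in\Big[0,\frac1{2r'}\Big].
\]
So the double integral is at most a constant times
$\iint_D\mathcal K\,(r'^{\,\sigma-3}+h(t')r'^{\,\sigma-2})$. The first part is
estimated by \eqref{k1}. For the second it suffices to show, for fixed $t'$, that
\[
\int_0^3\mathcal K\,r'^{\,\sigma-2}\,dr'\ls\hat r^{\,\sigma-1}.
\]
On $r'\ge r$ we use $r'^{\,\sigma-2}\le r^{\sigma-2}$ and the integrability of $\Phi$.
On $r'\le r$ we use $\mathcal K\le(r'/|r'+t'-z|)^{1/2}$ and $\sigma>1$. This proves
the bound for $\psi_t$.

Differentiating \eqref{rad} in $t$, we have
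\[
\pa_z(4\psi_{ty}-G)=G_y-m(m-1)r^{-2}\psi_t.
\]
We integrate this in $z$ and use \eqref{k2} with $\lambda=\sigma-1$. Two terms are not
covered by \eqref{k2}. The one containing $h$ contributes
$O(r^{\sigma-2}\mathbf 1_{r<3})$, and it occurs only if $\delta\approx1$. The one
containing $\mathbf 1_E$ contributes $O(\delta\max\{r,1/4\}^{-2})$. Both are
$O(\delta\hat r^{\,\sigma-1}/r)$. Finally
$r|G|\ls(\delta+\mathbf 1_E)\hat r^{\,\sigma-1}$, and (i) follows.

\emph{Proof of {\rm(ii)} for $\sigma>1$.} For $r\ge1/8$ the case $\sigma=1/2$ applies.
For $r\le1/4$, part (i) gives $|\psi_t|+r|\psi_{ty}|+r|G|\ls\delta r^{\sigma-1}$. The
wave equation can be written as
\[
\pa_r\big(r^{2m}(\phi_r+\phi_t)\big)=r^m(2\psi_{ty}-G)+mr^{m-1}\psi_t.
\]
Integrating from $r=0$, we get $|\phi_r|+|\phi_t|\ls\delta r^{\sigma-1-m}$. Since
$\sigma<m$, integrating $\phi_r$ from $r=1/8$ gives $|\phi|\ls\delta r^{\sigma-m}$.
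These two bounds imply (ii). \qed

\section{Proof of Theorem \ref{T3}}

We work on the hyperboloids $\rho=\text{const}$, as in \cite{Ta}, \cite{LM}. On
$D_{T,U}$ we use the coordinates
\[
\tau=\log\frac\rho{\sqrt{TU}},\qquad\xi=\sqrt{\frac UT}\,\frac x\rho.
\]
They range over a fixed bounded set, and $U/T+|\xi|^2\approx1$. In these coordinates,
\[
S=\pa_\tau,\qquad L_j=\sqrt{U/T+|\xi|^2}\;\pa_{\xi_j},\qquad
\Omega_{ij}=\xi_i\pa_{\xi_j}-\xi_j\pa_{\xi_i},
\]
and $dx\,dt\approx T^nU\,d\tau\,d\xi$. So the fields $\Gamma$ are uniformly equivalent
to the coordinate derivatives. The cutoffs $\chi_{T,U}$ and $\tilde\chi_{T,U}$ have
uniformly bounded derivatives of each order. Norms of a function supported in
$D_{T,U}$ are always taken in $(\tau,\xi)\in\R^{1+n}$, and we set
\[
\|h\|_{X^s}=\|h\|_{H^s(\R^{1+n})}
+\operatorname*{ess\,sup}_\tau\|h(\tau,\cdot)\|_{H^s(\R^n)}.
\]

We need three estimates. The first is known.

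\begin{proposition}\label{P41}
Let $\mu>1$ and $0<k<\mu+1/2$. For real-valued $h\in H^k\cap L^\infty(\R^{1+n})$,
\[
\||h|^\mu\|_{H^k}\ls\|h\|_{L^\infty}^{\mu-1}\|h\|_{H^k}.
\]
\end{proposition}

\emph{Proof.} See Kateb \cite{K}, and also \cite[Section 5.4]{RS}. \qed

\begin{proposition}\label{P42}
If $k<\min\{n/2,\,p+1/2\}$ and $0<s<k-(p-1)(n/2-k)$, then
$\||h|^p\|_{H^s}\ls\|h\|_{X^k}^p$.
\end{proposition}

\emph{Proof.} Let $\|h\|_{X^k}=1$. Let $h_j$ be the smooth truncation of $h$ to
space-time frequencies $\ls2^j$. Since $h\in L^\infty_\tau L_\xi^{2n/(n-2k)}$, Young's
inequality gives $\|h_j\|_{L^\infty}\ls2^{j(n/2-k)}$. Also $\|h_j\|_{H^k}\ls1$ and
$\|h_{j+1}-h_j\|_{L^2}\ls2^{-jk}$.

Put $e=(p-1)(n/2-k)$. The difference $|h_{j+1}|^p-|h_j|^p$ is $O(2^{j(e-k)})$ in $L^2$.
By Proposition \ref{P41} it is $O(2^{je})$ in $H^k$. Hence it is $O(2^{j(e-k+s)})$ in
$H^s$, and we can sum over $j\ge0$. \qed

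\begin{proposition}\label{P43}
Let $n=4$ or $5$, $3/2<s\le3$, $s\le k\le s+1$ and $\eta>0$. Let $F\in H^s$ be
supported in $\operatorname{supp}\chi_{T',U'}$, and let $\phi$ be the retarded
solution of $\square\phi=F$. Suppose $U\le C_0T'$, and put $Y=T'/U$ and
$Q=T^{-m}T'^{\,m+1}U'\|F\|_{H^s}$. Then
\begin{align}
U\|\tilde\chi_{T,U}\pa_t\phi\|_{X^s}&\ls Q,\label{n1}\\
\|\tilde\chi_{T,U}\phi\|_{H^k}&\ls Y^{(k-s)/2+\eta}Q,\label{n2}\\
\|\tilde\chi_{T,U}\phi\|_{L^\infty}&\ls Y^{(n-4)/4+\eta}Q.\label{n3}
\end{align}
\end{proposition}

The point is that the losses in \eqref{n2} and \eqref{n3} involve $T'/U$, which can be
much smaller than both $T/U$ and $T'/U'$.

\emph{Proof.} We may assume that $F$ is smooth. Put $\psi=r^m\phi$, $G=r^mF$ and
$\Lambda=(m(m-1)-\Delta_{S^{n-1}})^{1/2}$. Since $m>1$, the operator $\Lambda$ is
bounded below by a positive constant. The equation is
$4\psi_{yz}+r^{-2}\Lambda^2\psi=G$. In this proof, $|\cdot|$ and
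$\langle\cdot,\cdot\rangle$ refer to $L^2(S^{n-1})$.

\emph{Energy estimates.} We use the scaling and conformal multipliers
$y^j\psi_y+z^j\psi_z$, $j=1,2$; compare \cite{LSt}, \cite{DLW}. For these two values,
$\pa_y(y^jr^{-2})+\pa_z(z^jr^{-2})=0$. Therefore
\[
\pa_z\Big(2y^j|\psi_y|^2+\frac{z^j}{2r^2}|\Lambda\psi|^2\Big)
+\pa_y\Big(2z^j|\psi_z|^2+\frac{y^j}{2r^2}|\Lambda\psi|^2\Big)
=\langle G,y^j\psi_y+z^j\psi_z\rangle.
\]
Write $y=\rho e^\vartheta$ and $z=\rho e^{-\vartheta}$, and set
\[
E_j(\rho)=\int_0^\infty\Big(y^{j+1}|\psi_y|^2+z^{j+1}|\psi_z|^2
+\frac{yz(y^{j-1}+z^{j-1})}{4r^2}|\Lambda\psi|^2\Big)d\vartheta.
\]
There is no flux through $r=0$, since $m>1$. Hence
\[
\rho E_j'=\int yz\,\langle G,y^j\psi_y+z^j\psi_z\rangle\,d\vartheta
\ls E_j^{1/2}\Big(\int y^{j-1}(yz)^2|G|^2d\vartheta\Big)^{1/2}.
\]
On $D_{T,U}$ we have $r^{2m}d\vartheta\,d\omega\approx T^{2m}d\xi$. With
$M=T'^{\,m+1}U'\|F\|_{L^2}$, we conclude that
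\begin{equation}\label{en}
E_1\ls M^2,\qquad E_2\ls T'M^2.
\end{equation}

The density of $E_1$ dominates $z^2r^{2m}|\pa\phi|^2$, where $\pa$ is any Cartesian
derivative. The density of $E_2$ dominates
\[
zr^{2m}\big(|y\phi_y|^2+|z\phi_z|^2+(t/r)^2|\Lambda\phi|^2\big),
\]
and hence also $zr^{2m}(|\phi|^2+|\Gamma\phi|^2)$. So, on each slice
$\tau=\text{const}$ of $D_{T,U}$,
\begin{equation}\label{e1}
T^mU\|\pa\phi\|_{L^2_\xi}\ls M,\qquad
T^m\big(\|\phi\|_{L^2_\xi}+\|\Gamma\phi\|_{L^2_\xi}\big)\ls Y^{1/2}M.
\end{equation}

\emph{Improvement for large $Y$.} If $Y$ is large and $\phi$ does not vanish on
$D_{T,U}$, then $T\gg U$. Thus $r\approx T$ there. We claim that, at points with
$z\approx U$,
\begin{equation}\label{e2}
|\psi|\ls Y^\eta M,\qquad|\Lambda^{1/2}\psi|\ls Y^{1/4+\eta}M.
\end{equation}
Fix the hyperboloid through such a point. On it,
$\int|\psi_\vartheta|^2d\vartheta\ls E_1\ls M^2$. If $\rho\le eT'$, the point is at
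distance $O(\log Y)$ from $\vartheta=0$, where $\psi=0$. Otherwise it is at distance
$O(\log Y)$ from the unit $\vartheta$-interval where $T'\le z\le eT'$. On that
interval $\int|\psi|^2d\vartheta\ls E_2/T'\ls M^2$. In both cases
$|\psi|\ls(\log Y)^{1/2}M$, which gives the first bound.

Let $J$ be a unit $\vartheta$-interval containing the point. The one-dimensional
Sobolev inequality, applied to each spherical harmonic, gives
\[
|\Lambda^{1/2}\psi|^2\ls\|\Lambda\psi\|_{L^2(J\times S^{n-1})}
\big(\|\psi\|_{L^2(J\times S^{n-1})}+\|\psi_\vartheta\|_{L^2(J\times S^{n-1})}\big).
\]
The first factor is $O(Y^{1/2}M)$ by \eqref{en}, and the second is $O(Y^\eta M)$. This
proves \eqref{e2}.

\emph{Conclusion.} We apply \eqref{e1} and \eqref{e2} to $\Gamma^I\phi$, $|I|\le s$,
for $s=0,1,2,3$. Here we use that $[\square,\Gamma]$ is a multiple of $\square$ and
that $[\Gamma,\pa]$ is a combination of Cartesian derivatives. We then interpolate in
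$s$ the resulting linear estimates, with the source cut off by $\tilde\chi_{T',U'}$.
This gives \eqref{n1}, together with
\[
\|\tilde\chi_{T,U}\phi\|_{X^{s+1}}\ls Y^{1/2}Q,\qquad
\|\tilde\chi_{T,U}\phi\|_{H^s}\ls Y^\eta Q.
\]
These two bounds imply \eqref{n2}.

If $Y$ is bounded, \eqref{n3} follows from $X^{s+1}\subset L^\infty$, which holds as
$s+1>n/2$. If $Y$ is large, the same interpolation applied to \eqref{e2} gives, on
each sphere in $D_{T,U}$,
\[
\|\phi\|_{H^s(S^{n-1})}\ls Y^\eta Q,\qquad
\|\phi\|_{H^{s+1/2}(S^{n-1})}\ls Y^{1/4+\eta}Q.
\]
Since $H^s(S^3)$ and $H^{s+1/2}(S^4)$ embed in $L^\infty$, we obtain \eqref{n3}. \qed

\medskip
\emph{Proof of Theorem \ref{T3}.} We solve the linear problems that define $u^0$,
$v^0$ and $LF$ also for $3<t<4$. We then multiply the solutions by a smooth function
$\zeta(t)$, which is $0$ near $t=3$ and $1$ for $t\ge7/2$. The resulting functions are
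supported in $\mathcal C$.

If $T'\ge8$ and $F$ is supported in $\operatorname{supp}\chi_{T',U'}$, then $LF$ is
the retarded solution. Suppose $T'\le4$, and write $LF=\zeta\phi$. Then $LF$ is the
retarded solution with source $\zeta F+2\zeta'\phi_t+\zeta''\phi$. By the usual energy
estimates, this source has $H^s$ norm $O(\|F\|_{H^s})$, and it splits into boundedly
many pieces with bounded indices. Likewise, $u^0$ and $v^0$ are retarded solutions with
smooth sources of size $\ep$. Thus Proposition \ref{P43} and Lemma \ref{L32} apply to
all these functions.

For exponents $k$ and $s$ to be chosen, we define
\[
\|w\|_{W(T,U)}=\|\tilde\chi_{T,U}w\|_{X^k},\qquad
\|v\|_{V(T,U)}=\|\tilde\chi_{T,U}v\|_{H^k}+\|\tilde\chi_{T,U}v\|_{L^\infty}.
\]

\emph{Case 1: $p<2$ and \eqref{reg} holds.} Put $k_0=n/2-(n-3)/(2p)$. Then
\[
k_0-(p-1)\Big(\frac n2-k_0\Big)=\frac32,\qquad
k_0-\frac32=\frac{(n-3)(p-1)}{2p}<\min\Big\{p-1,\ \frac{n-3}4\Big\}.
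\]
Moreover $(n-3)/4\le1/m\le q-1$. We can therefore take $k$ slightly larger than $k_0$,
and $s$ slightly larger than $3/2$, so that
\[
k<\min\Big\{\frac n2,\ p+\frac12,\ q+\frac12\Big\},\quad
s<k-(p-1)\Big(\frac n2-k\Big),\quad k-s<\frac{n-3}4.
\]
Propositions \ref{P41} and \ref{P42} give
\begin{equation}\label{nl}
\|\chi_{T,U}|v|^q\|_{H^k}\ls\|v\|_{V(T,U)}^q,\qquad
\|\chi_{T,U}|w|^p\|_{H^s}\ls\|w\|_{W(T,U)}^p.
\end{equation}
We apply \eqref{n1}, with $k$ in place of $s$, to the first source, and
\eqref{n2}--\eqref{n3} to the second. For $U\ge C_0T'$ we use Lemma \ref{L32} and
$\|F\|_{L^1(dx\,dt)}\ls T'^{\,2m+1}U'\|F\|_{L^2}$.

Since $(n-4)/4\le(n-3)/8$, this proves (A) and (B) with $\theta=(n-3)/8+\eta$. For
small $\eta$ we have $\theta<1/(pq)$, because
\[
\frac{n-3}8\le\frac{n-3}{n+3}<\frac1{pq}\qquad(n\le5).
\]
By \eqref{nl}, the sources stay in compact subsets of $L^2_\loc$. So (C) follows from
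the energy inequality and Rellich's theorem, and Proposition \ref{P31} applies.

\emph{Case 2: $p<2$ and \eqref{reg} fails.} Choose $q'<q$ with $pq'$ slightly less
than $(n+3)/(n-3)$. Then $q'>2>p_0(n)$, and $\gamma<0$ at $(p,q')$. We run the proof
of Proposition \ref{P31} with the seminorms and exponents that Case 1 assigns to
$(p,q')$, but with the nonlinearity $|v|^q$.

By \eqref{ee} we have $q'e_2<-e_1<mq'$, so \eqref{B1} gives $\|v\|_{V(T,U)}\ls\ep$.
Proposition \ref{P41} then shows that
\[
\|\chi_{T,U}|v|^q\|_{H^k}\ls\|v\|_{V(T,U)}^q\le\|v\|_{V(T,U)}^{q'}.
\]
Hence that proof goes through and yields a global solution.

\emph{Case 3: $n=4$ and $p\ge2$.} Take $s=k=21/10$. Then $X^k\subset L^\infty$ and
$k<\min\{p,q\}+1/2$. So \eqref{nl} follows from Proposition \ref{P41} alone, and (B)
holds with $\theta=\eta$. We conclude as in Case 1.

\emph{Regularity and uniqueness.} In all cases $v\in L^\infty_\loc$. In Cases 1 and 2,
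$w\in L_\loc^{2n/(n-2k)}$ with $2n/(n-2k)>2np/(n-3)\ge np$. In Case 3, $w$ is locally
bounded.

Let $(u,v)$ and $(\bar u,\bar v)$ be two solutions in this class, and put
$\bar w=\pa_t\bar u$. We now use norms in $x\in\R^n$. The energy inequality and the
embedding $L^{2n/(n+2)}\subset\dot H^{-1}$ give, on bounded time intervals,
\begin{align*}
\|(w-\bar w)(t)\|_{L^2}&\ls\int_4^t\|v-\bar v\|_{L^2}\,dt',\\
\|(v-\bar v)(t)\|_{L^2}&\ls\int_4^t\big\||w|^{p-1}+|\bar w|^{p-1}\big\|_{L^n}
\|w-\bar w\|_{L^2}\,dt'.
\end{align*}
The $L^n$ norm here is integrable in time. By Gronwall's inequality, the two solutions
coincide. \qed

\section{Proof of Theorem \ref{T4}}

We return to the initial time $t=0$. Choose $k<\sigma<1/(pq-1)$ and set
$g=(-x_1)_+^\sigma\chi(x)$. Here $\chi\ge0$ is smooth, supported in the unit ball, and
$\chi(0)>0$. Then $g\in C_0^k$. We test the system with the plane wave
$\psi=e^{\lambda(x_1-t)}$, $\lambda\ge1$; compare \cite{Z}, \cite{YZ}.

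Suppose that a weak solution exists beyond $t=\lambda$. On its support we have
$x_1\le t$ and $|(x_2,\dots,x_n)|\le1+\sqrt{2t(t-x_1)}$. Hence, for $t\le\lambda$, the
integral of $\psi(t,\cdot)$ over the support is $O(1/\lambda)$. Put
\[
X(t)=\lambda\int w\psi\,dx,\qquad Z(t)=\lambda\int v\psi\,dx.
\]
By H\"older's inequality,
\[
\lambda\int|w|^p\psi\,dx\gs|X|^p,\qquad\lambda\int|v|^q\psi\,dx\gs|Z|^q.
\]

If $\square\phi=F$, then $I=\int\phi\psi\,dx$ satisfies
$I''+2\lambda I'=\int F\psi\,dx$. In particular, $X$ and $Z$ are continuous. For
$\phi=u$ we have $I(0)=0$, $I'(0)\gs\ep\lambda^{-\sigma-1}$ and $I'\ge0$. Therefore
$X/\lambda=I'+\lambda I\ge\frac12(I'+2\lambda I)$. For $\phi=v$ we solve the equation
for $I$ explicitly. This gives, for $t\le\lambda$,
\[
X(t)\gs\ep\lambda^{-\sigma}+\int_0^tZ^q\,ds,\qquad
Z(t)\gs\int_0^t\min\{t-s,1/\lambda\}\,X(s)^p\,ds.
\]

Let $s_j=\lambda(1-2^{-j-1})$ and $X_j=\inf_{[s_j,\lambda]}X$. On the second half of
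$[s_j,s_{j+1}]$ we have $Z\gs4^{-j}X_j^p$. It follows that
$X_{j+1}\gs\lambda\,2^{-j(2q+1)}X_j^{pq}$. Also
\[
\lambda^{1/(pq-1)}X_0\gs\ep\,\lambda^{1/(pq-1)-\sigma},
\]
and the right-hand side tends to infinity with $\lambda$. For large $\lambda$,
\eqref{seq} applied to $x_j=\lambda^{1/(pq-1)}X_j$ gives $X_j\to\infty$. This
contradicts the continuity of $X$. Thus $T_\ep<\infty$.

Finally, if $n\ge6k+3$, then \eqref{reg} gives $pq-1<6/(n-3)\le1/k$. \qed

\end{document}
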